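\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}

\begin{document}
\title{\bf Morita equivalences for $2$-blocks\\ with an abelian hyperfocal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every block of a finite group $G$ with hyperfocal subgroup
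$Q=\Z_{2^n}\times\Z_{2^n}$, $n\geq2$, is basic Morita equivalent to its Brauer correspondent in $N_G(Q)$, and to the group algebra of a solvable group determined by its fusion system. This removes the extra hypotheses from a theorem of Hu and Zhou and proves Rouquier's conjecture for these blocks. More generally, among the $2$-fusion systems with abelian hyperfocal subgroup, we determine exactly those which force a block to be Morita equivalent to this Brauer correspondent. In particular, Rouquier's conjecture holds for all $2$-blocks whose hyperfocal subgroup is abelian and has no direct factor of order $2$.
\end{abstract}

\section{Introduction}

Let $\cO$ be a complete discrete valuation ring of characteristic $0$ whose residue field $k$ is algebraically closed of characteristic $2$, and whose fraction field is large enough for the groups that occur. Let $b$ be a block of a finite group $G$ over $\cO$. Fix a maximal $b$-Brauer pair $(P,b_P)$, write $(U,b_U)$ for its subpair at $U\leq P$, and let $\cF$ be the resulting fusion system on $P$. The hyperfocal subgroup $Q$ of \cite{P00} is generated by the groups $[U,y]$, where $U\leq P$ and $y\in\Aut_\cF(U)$ has odd order. Let $c$ and $b_0$ be the Brauer correspondents of $b$ in $N_G(Q)$ and $N_G(P)$, covering $b_Q$ and $b_P$. When $Q$ is abelian, Rouquier's conjecture \cite[A.2]{R} predicts a basic Rickard equivalence between $b$ and $c$. A \emph{basic Morita equivalence}, that is, one given by a bimodule with endopermutation source, is a special case.

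Write $k(b)$ and $l(b)$ for the numbers of ordinary and Brauer irreducible characters in $b$, and $k(X)$ for the class number of a group $X$. Watanabe \cite{W14} found $k(b)$ and $l(b)$ for cyclic hyperfocal subgroups, at any prime. For $Q=\Z_{2^n}\times\Z_{2^n}$, Hu and Zhou \cite{HZ} proved $l(b)=l(c)$ and $k(b)=k(c)$ in two cases: when $b$ is controlled by $N_G(P)$ and $Q\leq Z(P)$, and when $b$ is not so controlled, $Q$ is central in the essential subgroup and $|Q|\leq16$. The case $n=1$ is also treated by Tasaka \cite{T}. The numerical blockwise Alperin weight conjecture has since been announced in general \cite{O}. It gives $l(b)$ but not the structure of $b$, and we do not use it.

On the structural side, Eaton, Kessar, K\"ulshammer and Sambale \cite{EKKS} determined the Morita class when $P=Q=\Z_{2^n}\times\Z_{2^n}$. Zhang and Zhou \cite{ZZ} proved that $b$ is basic Morita equivalent to $b_0$ when $P$ is abelian with no direct factor of order $2$; see \cite{QZ,Ga} for other special defect groups. For arbitrary $P$, Hu, Zhang and Zhou \cite{HZZ} obtained a stable equivalence of hyperfocal subalgebras in a setting which includes $Q=\Z_{2^n}\times\Z_{2^n}$. We determine the Morita class of the block itself, with no condition on $P$.

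\begin{thm}\label{MT}
Assume that $Q=\Z_{2^n}\times\Z_{2^n}$ with $n\geq2$. Then $\cO Gb$, $\cO N_G(Q)c$ and $\cO L$ are basic Morita equivalent, where $L=(Q\rtimes\Z_3)\rtimes(P/Q)$ is the group attached to $\cF$ in Lemma \ref{model}. Moreover:

\noindent{\bf (i)} If $b$ is controlled by $N_G(P)$, then $b$ is basic Morita equivalent to $b_0$, and
$$l(b)=l(c)=l(b_0)=3,\qquad k(b)=k(c)=k(b_0)=\tfrac13\big(k(P)+8k(P/Q)\big).$$

\noindent{\bf (ii)} Otherwise, with $S=C_P(\Omega_1(Q))$,
$$l(b)=l(c)=2,\qquad k(b)=k(c)=k(P)+\tfrac13\big(4k(S/Q)-k(S)\big).$$
\end{thm}

This follows from a criterion valid for every abelian $Q$. A \emph{Singer cycle} of $\cF$ is an element $s\neq1$ of odd order in $\Aut_\cF(Q)$ such that $\langle s\rangle$ is transitive on $[Q,s]-\{1\}$. Then $[Q,s]$ is an elementary abelian direct factor of $Q$, of order $2^r\geq4$ say, and $s$ has order $2^r-1$. We call $r$ the degree of $s$.

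\begin{thm}\label{GT}
Let $\cF$ be a saturated fusion system on a finite $2$-group with abelian hyperfocal subgroup $Q$, and let $L$ be as in Lemma \ref{model}.

\noindent{\bf (i)} If $\cF$ has no Singer cycle, then every block $b$ with fusion system $\cF$ is basic Morita equivalent to $c$, and to a twisted group algebra $\cO_\alpha L$ with $\alpha\in H^2(L,k^\times)$.

\noindent{\bf (ii)} If $\cF$ has a Singer cycle, then some principal block $b$ with fusion system $\cF$ is not Morita equivalent to $c$.
\end{thm}

\begin{rmk}\rm
Theorem \ref{MT} covers the examples in \cite[Remark 1.2]{HZ} which lie outside the theorem of that paper. The bound $n\geq2$ is necessary, as the principal block of $\mathrm A_5$ shows. Theorem \ref{GT}(i) also applies to many elementary abelian groups, for instance to $Q=\Z_2^4$ acted on by $\Z_5$. When there is a Singer cycle, as there is for $n=1$, Rouquier's conjecture asks for a Rickard equivalence which need not be a Morita equivalence. We do not prove it in that case.
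\end{rmk}

The proof uses the classification of finite simple groups. One difficulty is that the fusion system of a block of a component of $G$ need not be contained in $\cF$ (compare \cite{KS}, and \cite{X} for odd primes). Section 3 gives a criterion for an automorphism to survive in $\cF$, and Section 4 finds such automorphisms in reductive groups. Section 5 deduces that the blocks of the components are covered by nilpotent blocks, and Section 6 removes these components by a basic Morita equivalence.

Throughout, blocks are $2$-blocks, and we identify blocks over $\cO$ with blocks over $k$. Standard facts on fusion systems are taken from \cite{AKO}.

\section{The local structure of the block $b$}

In this section $\cF$ is any saturated fusion system on a $2$-group $P$ with abelian hyperfocal subgroup $Q$.

\begin{lem}\label{model}
The subgroup $Q$ is normal in $\cF$. Up to isomorphism there is a unique finite group $L$ with Sylow $2$-subgroup $P$ such that $\cF=\cF_P(L)$ and $C_L(O_2(L))\leq O_2(L)$. We have
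$$L=Q\rtimes(E\rtimes R),\qquad P=Q\rtimes R,$$
where $E$ has odd order, acts faithfully on $Q$, and $C_Q(E)=1$. In particular $L$ is solvable, and $E$ is the set of elements of odd order in $\Aut_\cF(Q)$.
\end{lem}

\begin{proof}
Being abelian and strongly closed, $Q$ is normal in $\cF$ (for blocks this is \cite[Theorem 2]{W14}). So every essential subgroup $U$ contains $Q$. Elements of odd order in $\Aut_\cF(U)$ act trivially on $U/Q$, so the elements acting trivially on $Q$ form a normal $2$-subgroup. They are therefore inner, which forces $C_P(Q)\leq U$. Thus $C_P(Q)$ is normal and centric in $\cF$. The model theorem \cite[III.5]{AKO} gives the existence and uniqueness of $L$, and $Q\unlhd L$.

Since $P\cap O^2(L)=Q$, we have $O^2(L)=Q\rtimes E$ with $E$ of odd order and $Q=[Q,E]$. Hence $C_Q(E)=1$, and $L=Q\rtimes N_L(E)$ by the Frattini argument. Take $R=N_P(E)$. Finally $C_E(Q)\leq O_{2'}(L)=1$.
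\end{proof}

\begin{lem}\label{singer}
If $\cF$ has a Singer cycle, then for some $r\geq2$ the group $L$ has a normal subgroup $B_1\times\cdots\times B_t$ with $t\geq1$, $B_i\cong\mathrm{AGL}_1(2^r)$ and $O_2(B_i)\leq Q$.
\end{lem}

\begin{proof}
Let $r$ be the largest degree of a Singer cycle. Let $s,s'\in E$ be Singer cycles of degree $r$ with $\langle s\rangle\neq\langle s'\rangle$. Write $Q$ additively and put $V=[Q,s]$, $V'=[Q,s']$. We claim that $s$ and $s'$ commute and $V\cap V'=0$. Granting this, the groups $V\langle s\rangle$ commute pairwise and have trivial centres, so they generate their direct product, which is normal in $L$.

The group $X=\langle s,s'\rangle$ acts faithfully on $W=V+V'$, and $C_W(X)=0$. If $r=2$, then $X$ is a subgroup of odd order of $\mathrm{GL}_4(2)\cong\mathrm A_8$, so it is abelian or of order $21$. An element of order $7$ would be a Singer cycle of degree $3$. So $X$ is abelian, and $V\cap V'=0$ because $V\neq V'$.

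Let $r\geq3$, and let $\pi,\pi'$ be the projections of $W$ onto $V,V'$ with kernels $C_W(s),C_W(s')$. If $\pi(V')=0$, then $X$ preserves $W=V'\oplus C_W(s')$ by Maschke's theorem, and $s$ is trivial on the first summand. The claim follows. So by symmetry suppose that $\pi(V')\neq0\neq\pi'(V)$.

We show that $X$ is transitive on $W-\{0\}$. Two vectors outside $\ker\pi$ which are congruent modulo $V$ lie in one orbit, and likewise for $\pi'$ and $V'$. Let $w=v+v'$ with $v\in V$, $v'\in V'$ and $\pi(w)\neq0$. If $\pi(v')\neq0$, then $w$ is in the orbit of $v'$. Otherwise choose $u'\in V'$ with $\pi(u')\neq0$ and $\pi'(V)\neq\{0,u'\}$. At most half of the $u\in V$ satisfy $\pi'(u)\in\{v',u'\}$. As $r\geq3$, there is $u\in V-\{0,\pi(u')\}$ with $\pi'(u)\notin\{v',u'\}$. Then $w$, $u+v'$, $u+u'$ and $u'$ lie in one orbit. So the orbit containing $V'-\{0\}$ contains every vector outside $\ker\pi$, including those of $V-\{0\}$. Transitivity follows by symmetry.

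By Huppert's theorem \cite{Hu}, a solvable transitive subgroup of $\mathrm{GL}_m(2)$ lies in $\Gamma\mathrm L_1(2^m)$. Here $m=\dim W\leq2r$. The stabilizer of a non-zero vector has order dividing $m<2^r-1$, so $C_W(s)=0$ and $m=r$. An element of odd order of $\Gamma\mathrm L_1(2^r)$ outside $\mathrm{GL}_1(2^r)$ has order at most $d(2^{r/d}-1)<2^r-1$ for some divisor $d\geq3$ of $r$. Hence $\langle s\rangle=\mathrm{GL}_1(2^r)=\langle s'\rangle$, a contradiction.
\end{proof}

\section{Brauer pairs of a component}

Let $N$ be a subnormal subgroup of $G$ and $\beta$ a block of $N$ covered by $b$, meaning that $b\beta\neq0$. A $b$-Brauer pair $(T,f)$ \emph{covers} a $\beta$-Brauer pair $(T,e)$ if $fe\neq0$.

\begin{lem}\label{cover}
Every $\beta$-Brauer pair $(T,e)$ is covered by some $b$-Brauer pair $(T,f)$. For $U\leq T$, the subpair $(U,f_U)$ then covers the subpair $(U,e_U)$.
\end{lem}

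\begin{proof}
The $(N,N)$-bimodule $kN\beta$ is a direct summand of $kGb$: this is standard for normal subgroups, and we apply it along a subnormal series. Hence $\Br_T(b)e\neq0$, and $f$ exists. Choose a primitive idempotent $j\in(kN)^T$ with $\Br_T(j)e=\Br_T(j)$ and $\Br_T(j)f\neq0$. Then choose a primitive idempotent $i\in j(kG)^Tj$ with $\Br_T(i)f\neq0$. We get $\Br_U(i)f_U=\Br_U(i)=\Br_U(i)e_U\neq0$.
\end{proof}

Now let $N$ be a component of $G$, and let $(U,e)$ be a self-centralizing $\beta$-Brauer pair with $U\not\leq Z(N)$. Then $C_G(U)$ normalizes $N$. Put $I=N_N(U,e)$ and $C_0=C_N(U)$, and denote images modulo $U$ by bars. The algebra $\Sigma=k\bar C_0\bar e$ is a full matrix algebra. So $k\bar I\bar e=\Sigma\otimes\Theta$, where the centralizer $\Theta$ of $\Sigma$ is a twisted group algebra of $I/UC_0$. For $y\in I$ write $\bar y\bar e=s_yt_y$ with $s_y\in\Sigma^\times$ and $t_y\in\Theta^\times$.

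Let $\mathcal A$ be the group of automorphisms of $N$ fixing $e$ and each element of $U$. It acts trivially on $I/C_0$, so
$$a(t_y)=\omega(y,a)\,t_y\qquad(y\in I,\ a\in\mathcal A)$$
with $\omega(y,a)\in k^\times$. This is a form of the pairing used by Dade \cite{D}. It is multiplicative in each variable, its values have odd order, and it is trivial if $a$ is inner or $y\in UC_0$. It is invariant under the stabilizer of $(U,e)$ in $\Aut(N)$. We call $y$ \emph{neutral} if $\omega(y,a)=1$ for all $a\in\mathcal A$.

\begin{lem}\label{neutral}
An element $y\in I$ is neutral in each of the following cases.

\noindent{\bf (a)} $\Out(N)$ or $\mathcal A$ is a $2$-group.

\noindent{\bf (b)} $\beta$ is the principal block.

\noindent{\bf (c)} $y=y_0^{-1}x(y_0)$, where $y_0\in I$, and $x\in\Aut(N)$ stabilizes $(U,e)$ and commutes in $\Out(N)$ with every element of odd order.
\end{lem}

\begin{proof}
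Case (a) is clear. In case (b) we have $\Sigma=k$, and $\mathcal A$ acts trivially on $\Theta=k[I/UC_0]$. In case (c) it suffices to consider $a$ of odd order. Then $xax^{-1}$ differs from $a$ by an inner automorphism in $\mathcal A$, so $\omega(x(y_0),a)=\omega(x(y_0),xax^{-1})=\omega(y_0,a)$.
\end{proof}

\begin{lem}\label{survive}
Let $y\in I$ be neutral.

\noindent{\bf (i)} The element $y$ fixes every block of $C_G(U)$ covering $e$.

\noindent{\bf (ii)} Suppose that $y$ acts on $U$ with odd order, that $1\neq V=[U,y]\leq Z(U)$, and that $\langle y\rangle$ is transitive on $V-\{1\}$. Suppose also that $U$ is a defect group of the block $e_V$ of $C_N(V)$. If $Q$ is abelian, then $\cF$ has a Singer cycle.
\end{lem}

\begin{proof}
(i) Let $C$ be the stabilizer of $e$ in $C_G(U)$. As $y$ is neutral, $t_y$ commutes with $\bar C$. So $y$ acts on $k\bar C\bar e$ as conjugation by $s_y$, and fixes its blocks. Since $C\cap U=Z(U)$ is a central $2$-subgroup of $C$, these correspond bijectively to the blocks of $kCe$, hence to the blocks of $C_G(U)$ covering $e$.

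(ii) Let $(U,f_U)$ be a $b$-Brauer pair covering $(U,e)$, with subpair $(V,f_V)$. Let $(X,f_X)$ be a maximal Brauer pair of the block $f_V$ of $C_G(V)$ containing $(U,f_U)$. As $f_V$ covers $e_V$, comparison of orders gives $X\cap N=U$. The group $X$ permutes the blocks of $C_0$ covered by $f_U$, and $\Br_X(f_U)f_X\neq0$. So $X$ fixes one of them, $e'$, with $\Br_X(e')f_X\neq0$. After conjugating $(X,f_X)$ in $C_G(U)$, we may assume $e'=e$. Then $X$ is a defect group of the block $e$ of $C_0X$.

For $u\in X$, the commutator $[u,y]$ lies in $I$ and acts trivially on $V$ and on $U/V$. Since $N_{C_N(V)}(U,e)/UC_0$ has odd order, $[u,y]\in UC_0$. So $y$ normalizes $C_0X$. By the Frattini argument we may change $y$ within $yC_0$ so that it normalizes $X$ and, on taking its odd part, has odd order. Then $[X,y]\leq X\cap N=U$, whence $[X,y]=V$.

We next find a conjugate of $f_X$ fixed by $y$. The group $X$ fixes $\bar y\bar e$, so it acts on $s_y$ by a linear character into $k^\times$, which must be trivial. Let $C^+$ be the preimage in $C$ of $C_{\bar C}(X)$. It normalizes $X$, and $C^+/C_C(X)$ is a $2$-group. The element $y$ acts on $k\bar C^+\Br_X(\bar e)$ as conjugation by $\Br_X(s_y)$. The image of $\Br_X(e)$ modulo $Z(U)$ is $\Br_X(\bar e)$, since $e$ is supported on elements of odd order. Hence $y$ fixes every central idempotent of $kC^+\Br_X(e)$.

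Let $f^+$ be the sum of the $C^+$-orbit of $f_X$. For $g\in C_G(X)-C$ we have $\Br_X(e)g\Br_X(e)=0$. So $f^+\Br_X(e)$ is a non-zero central idempotent of $kC^+\Br_X(e)$. It is fixed by $y$, so $y$ stabilizes the orbit. By Glauberman's lemma, $y$ fixes a member $f$ of the orbit.

Now $(X,f)$ is a maximal $f_V$-Brauer pair normalized by $y$. Conjugate it into $(P,b_P)$. Then $V=[X,y]\leq Q$, and $X=C_P(V)\geq Q$ because $X$ is a defect group of $b_V$. So $y$ induces an element of $\Aut_\cF(Q)$ with $[Q,y]=V$.
\end{proof}

\section{Blocks of finite reductive groups}

Let $\bK$ be a simple simply connected algebraic group in odd characteristic, with a Frobenius endomorphism $F$ defining an $\mathbb F_q$-structure. Let $\bK\leq\bH$ be a regular embedding, except that we take $\bH=\bK$ if $(\bK,F)$ is of untwisted type $D_4$. Put $K=\bK^F$ and $H=\bH^F$.

A block $\gamma$ of a finite reductive group $\bC^F$ has a \emph{label}: a semisimple element $s$ of odd order in the dual group whose Lusztig series meets $\gamma$ \cite[Theorem 9.12]{CE}. The centralizer $C_{\bC^*}(s)$ is connected if $Z(\bC)/Z^\circ(\bC)$ is a $2$-group. We use three known results.

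\begin{itemize}
\item[(R1)] If $C_{\bC^*}(s)$ lies in the dual of an $F$-stable Levi subgroup $\bL$, then $\gamma$ shares a defect group, and the fusion system on it, with a block of $\bL^F$ labelled by $s$ \cite[Theorems 1.1 and 7.7]{BDR}.
\item[(R2)] Call $\bC$ \emph{classical} if its components have type $A$, $B$, $C$ or $D$ and none has rational type ${}^3D_4$. Then only the principal block has label $1$ \cite[Theorem 21.14]{CE}.
\item[(R3)] If $\bC$ is simple and simply connected, $s$ is isolated and $\gamma$ has abelian defect groups, then $\gamma$ has defect zero \cite[Lemma 5.2]{EKKS}.
\end{itemize}

\begin{lem}\label{onto}
Let $\bM$ be an $F$-stable closed connected subgroup of a connected reductive group $\bC$, containing $[\bC,\bC]$. Each defect group $D$ of a block of $\bC^F$ maps onto the Sylow $2$-subgroup of $\bC^F/\bM^F$.
\end{lem}

\begin{proof}
Otherwise some linear character $\lambda$ of order $2$ is trivial on $D\bM^F$. Each character $\chi$ in the block vanishes outside $\ker\lambda$, so $\lambda\chi=\chi$. Take $\chi$ in the series of the label $s$. Then $\lambda\chi$ lies in the series of $sz$ for a central involution $z$, and $sz$ is not conjugate to $s$. This is a contradiction.
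\end{proof}

Let $\cE$ be a fusion system on a $2$-subgroup $D$ of $H$. Call $y\in\Aut_\cE(U)$ \emph{reversible} if it has order $3$ and is conjugate to $y^{-1}$ in $\Aut_\cE(U)$. We say that $\cE$ has
\begin{itemize}
\item \emph{type I} if the groups $[U,y]$ with $y$ reversible generate a group with non-abelian image in $H/Z(H)$;
\item \emph{type II} if $D$ has a normal subgroup $A\cong Q_8$ with $Z(A)\leq Z(H)$, such that $U=AC_D(A)$ has a reversible automorphism $y$ with $[U,y]=A$.
\end{itemize}
Type I passes to any larger fusion system, and type II to any larger fusion system on $D$. The next result may be compared with the theorem of An and Eaton \cite{AE} that nilpotent $2$-blocks of quasisimple groups have abelian defect groups. Step 1 is related to \cite[Section 3]{EKKS}.

\begin{prop}\label{Lie}
A block of $H$ with abelian defect groups is nilpotent. The fusion system of any other block of $H$ has type I or II.
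\end{prop}

\begin{proof}
For the first statement, apply (R1) to the minimal Levi subgroup $\bL^*$ containing $C_{\bH^*}(s)$. The resulting block of $\bL^F$ covers a block of $[\bL,\bL]^F$, which has defect zero by (R3) applied to each factor. Its hyperfocal subgroup lies in $[\bL,\bL]^F$, so is trivial.

We prove the second statement for blocks of $\bC^F$, for certain $F$-stable connected reductive subgroups $\bC$ of maximal rank in $\bH$. Let $\gamma$ be such a block, with non-abelian defect group $D$, fusion system $\cE$ and label $s$.

\medskip\noindent{\it Step 1. The group $\bC$ is classical and $Z(\bC)/Z^\circ(\bC)$ is a $2$-group.}
As $s$ has odd order, $C_{\bC^*}(s)$ is a Levi subgroup, dual to $\bL$ say. By (R1) and (R2) we may assume that $D$ is a Sylow $2$-subgroup of $\bL^F$ and $\cE=\cF_D(\bL^F)$. In particular $\bL$ is not a torus.

Fix an $F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup of $\bL$. Take an $F$-orbit of $a$ simple components of $\bL$, with highest roots $\alpha_1,\dots,\alpha_a$. These roots are mutually orthogonal and of equal length. Their root subgroups give a homomorphism $\SL_2(q^a)\to\bL^F$ with central kernel, sending $-1$ to $\prod_i\alpha_i^\vee(-1)$. Let $J$ be its image. We may assume that $D\cap J$ is a Sylow $2$-subgroup of $J$.

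If $q^a\equiv\pm1\pmod8$, a Sylow $2$-subgroup of $\mathrm{PSL}_2(q^a)$ is non-abelian and is generated by four-groups with normalizer $\mathrm S_4$. So $\cE$ has type I.

Otherwise $a$ is odd. Scale the root system $\Phi$ of $\bH$ so that short roots have squared length $2$. The lattice $\Z\Phi$ is then even, so squared lengths in $2\Z\Phi$ are divisible by $8$. But $\sigma=\sum_i\alpha_i$ has squared length $2a$, $4a$ or $6a$. So $\sigma\notin2\Z\Phi$, and $\sigma\notin2X(\bT)$ when $Z(\bH)$ is connected. In untwisted type $D_4$ we must have $a=1$, since the Weyl group permutes no three orthogonal roots cyclically, and again $\sigma\notin2X(\bT)$. The same argument for coroots, with $\bK$ simply connected, shows that $\prod_i\alpha_i^\vee(-1)\neq1$. Hence $J\cong\SL_2(q^a)$ and $A=D\cap J\cong Q_8$.

The kernel of $\sigma$ has an odd number of components, so by Lang's theorem $\sigma(t)$ is a non-square in $\mathbb F_q$ for some $t\in\bT^F$. As $\sigma(t)$ is the norm of $\alpha_1(t)\in\mathbb F_{q^a}$, the group $J\bT^F$ induces $\PGL_2(q^a)$ on $J$. So $\Aut_\cE(A)\cong\mathrm S_4$, and $\cE$ has type I unless $Z(A)\leq Z(H)$.

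Suppose $Z(A)\leq Z(H)$. The chosen components then have rank $1$, since otherwise one of their roots pairs to $1$ with $\alpha_1^\vee$. So $J\unlhd\bL^F$, $A\unlhd D$ and $C_D(A)=C_D(J)$. The group $N_J(A)D$ normalizes $AC_D(A)$ and induces $\mathrm S_4$ on $N_J(A)\cong\SL_2(3)$. An element of order $3$ of $N_J(A)$ shows that $\cE$ has type II.

\medskip\noindent{\it Step 2. The group $\bC$ is a non-classical Levi subgroup of $\bH$, and $\bM=[\bC,\bC]$ is simple.}
Together with Step 1 this includes $\bC=\bH$. We use induction on the rank of $\bM$. Here $Z(\bC)$ is connected and $\bM$ is simply connected, so centralizers of semisimple elements in $\bC$ and in $\bM$ are connected. Put $Z_0=O_2(Z(\bC^F))\leq D$. For $z\in D-Z_0$ with $z^2\in Z_0$, the type of $\bC_z=C_\bC(z)$ is as follows.
$$\begin{array}{c|cccccc}
\bM&G_2&D_4&F_4&E_6&E_7&E_8\\ \hline
\bC_z&A_1^2&A_1^4,\ A_3&B_4,\ C_3A_1&D_5,\ A_5A_1&D_6A_1,\ A_7,\ E_6&D_8,\ E_7A_1
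\end{array}$$
In all cases $Z(\bC_z)/Z^\circ(\bC_z)$ is a $2$-group. We claim that the second statement holds for blocks of $\bC_z^F$. By Step 1 and induction, only type $E_7A_1$ needs attention.

In that case let $J\cong\SL_2(q)$ come from the $A_1$ factor. If the label has non-trivial image in the dual of this factor, (R1) takes us to a Levi subgroup of $\bH$ of type $E_7$, and induction applies. Otherwise the block covers the principal block of $J$, so a defect group contains a subgroup $A\cong Q_8$ of $J$. The normalizer of $A$ in $\bC_z^F$ induces $\mathrm S_4$ on $A$. Its centralizer is the simply connected group $E_7(q)$. Every block of the latter is stable under inner-diagonal automorphisms, by Lemma \ref{onto} applied to a regular embedding. So $A$ has automizer $\mathrm S_4$ in the fusion system. As $Z(H)=1$, we have type I. The claim is proved.

If $Z(D)\neq Z_0$, choose $z$ as above in $Z(D)$. The block of $\bC_z^F$ associated with $\gamma$ has defect group $D$ and fusion system $C_\cE(z)$, and we are done.

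So let $Z(D)=Z_0$, and choose $z$ with image in $Z(D/Z_0)$. Then $1\neq[z,D]\leq Z(\bM)^F$. Hence $\bM$ has type $E_7$, and $z$ is conjugate to $z\zeta$, where $\zeta$ is the central involution of $\bM$. The subgroup $D_1=C_D(z)$ has index $2$, and is a defect group of the associated block of $\bC_z^F$. The type of $\bC_z$ is not $D_6A_1$: otherwise $z$ is a central multiple of an involution $z_1\in\bM$, and $z_1$ and $z_1\zeta$ have eigenspaces of different dimensions on the $56$-dimensional module.

Suppose that $D_1$ is non-abelian. If $C_\cE(z)$ had type II, then $[\bC_z,\bC_z]$ would contain a group $Q_8$ with centre $\langle\zeta\rangle$. In type $E_6$ there is no central involution. In type $A_7$ the derived group is $\SL_8/\{\pm1\}$, and we would get matrices $u,v$ with $u^2$ scalar and $[u,v]$ scalar of order $4$, which is absurd. So $C_\cE(z)$ has type I, and so does $\cE$.

Finally suppose that $D_1$ is abelian. For $x\in D-D_1$, the map $d\mapsto[d,x]$ induces an isomorphism $D_1/Z_0\cong D'$, and $x$ inverts $D'$. Every involution of $D'$ lies in $Z_0\cap\bM=\langle\zeta\rangle$, so $D'$ is cyclic. Also $x^2\in Z_0$. Thus $D/Z_0$ is dihedral of order $2m$, where $m=|D_1:Z_0|\geq2$.

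By Lemma \ref{onto}, $D_0=D\cap\bM^FZ(\bC^F)$ has index $2$ in $D$. Applied to $C_\bM(u)\leq C_\bC(u)$, the same lemma gives $C_D(u)\not\leq D_0$ for every fully centralized $u\in D$. Taking $u=z$ gives $D_1\neq D_0$. Every $x\in D_0-D_1$ has $C_D(x)=Z_0\langle x\rangle\leq D_0$, so it is $\cE$-conjugate to an element of $(D_0\cap D_1)-Z_0$. Hence $m\geq4$ and $\cE/Z_0$ is not nilpotent. So some four-subgroup $U/Z_0$ has automizer $\mathrm S_3$, and $U$ has a reversible automorphism $y$.

The group $U$ is non-abelian, $A=[U,y]$ covers $U/Z_0$, and $|U\cap\bM|\leq8$. Therefore $A=U\cap\bM\cong Q_8$, and $C_D(A)=Z_0$. If $m=4$, then $A\unlhd D$, and $\cE$ has type II or I according as $\zeta$ lies in $Z(H)$ or not. If $m\geq8$, the $D$-conjugates of $A$ generate a non-abelian group modulo $Z_0$, and $\cE$ has type I.
\end{proof}

\section{The components of $G$}

\begin{prop}\label{comp}
Assume that $Q$ is abelian and that $\cF$ has no Singer cycle. Let $N$ be a component of $G$, and let $\beta$ be a non-nilpotent block of $N$ covered by $b$. Then the universal covering group of $N$ is a group $K$ as in Section 4, with $\bK$ of type $A_n$ $(n\geq2)$ or $E_6$. Moreover, every block of $H$ covering the lift of $\beta$ to $K$ is nilpotent.
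\end{prop}

\begin{proof}
Let $(D,e_D)$ be a maximal $\beta$-Brauer pair, with fusion system $\cE$ and hyperfocal subgroup $Q_\beta\neq1$. By Lemma \ref{cover} we may assume that $D\leq P$ and that $(U,b_U)$ covers $(U,e_U)$ for all $U\leq D$. By Lemma \ref{survive}(i), a neutral element at a centric subgroup induces an automorphism in $\cF$.

\medskip\noindent{\it Case 1. $N/Z(N)$ is alternating, sporadic, ${}^2F_4(2)'$, $\mathrm U_4(3)$, $\Omega_7(3)$ or $G_2(3)$.}
Here $\Out(N)$ is a $2$-group. By Lemma \ref{neutral}(a) and Alperin's fusion theorem, $\cE\subseteq\cF$. So $Q_\beta$ is abelian.

Suppose that $|Q_\beta|\leq8$. By Lemma \ref{model}, $V=Q_\beta$ is elementary abelian of order $4$ or $8$, and some element of odd order in $\Aut_\cE(V)$ is transitive on $V-\{1\}$. It extends to an automorphism $y$ of odd order of $U=C_D(V)$, with $[U,y]=V$. Lemma \ref{survive}(ii) gives a Singer cycle, a contradiction.

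It remains to show that an abelian $Q_\beta$ has order at most $8$. By Lemma \ref{model} it meets $Z(N)$ trivially, so for this purpose we may assume $O_2(N)=1$. A block of $\mathrm S_n$ of weight $w$ has the fusion system of $\mathrm S_{2w}$ \cite{P86}. The blocks of $\mathrm A_n$ which it covers have the same hyperfocal subgroup, namely a Sylow $2$-subgroup of $\mathrm A_{2w}$. This is abelian only if $w\leq2$. The triple covers of $\mathrm A_6$ and $\mathrm A_7$ have Sylow $2$-subgroups of order $8$.

For the other groups, the character tables \cite{ATLAS} and \cite{La} show that a block of non-maximal defect has defect at most $3$, with three exceptions. The groups $HN$ and $M$ each have a block with semidihedral defect group of order $16$, where the bound is clear. The group $Ly$ has a block of defect $7$. There an involution of $Z(D)$ has centralizer $2.\mathrm A_{11}$, and the associated block has weight $4$, so $Q_\beta$ is non-abelian.

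Let $\beta$ have maximal defect. If $N$ is sporadic simple or ${}^2F_4(2)'$, then $\beta$ is principal and $Q_\beta=D$. This is abelian only for $J_1$, where $|D|=8$. In the remaining cases $N/Z(N)$ has a non-solvable $2$-local subgroup with self-centralizing $2$-core \cite{ATLAS}:
$$\begin{array}{ccccc}
M_{22}&J_3&McL&Suz&O'N\\
2^4{:}\mathrm A_6&2^{1+4}{:}\mathrm A_5&2^4{:}\mathrm A_7&2^{1+6}.\mathrm U_4(2)&4^3.\mathrm L_3(2)\\[4pt]
Fi_{22}&Fi_{24}'&\mathrm U_4(3)&\Omega_7(3)&G_2(3)\\
2^{10}{:}M_{22}&2^{11}.M_{24}&2^4{:}\mathrm A_6&2^6{:}\mathrm A_7&2^3.\mathrm L_3(2)
\end{array}$$
Lift this $2$-core to $U\leq D$. Then $C_N(U)=Z(U)\times Z(N)$, so $N_N(U)$ fixes $e_U$ and $\Aut_\cE(U)$ is non-solvable. By Lemma \ref{model}, $Q_\beta$ is non-abelian.

\medskip\noindent{\it Case 2. $N/Z(N)$ is any other group of Lie type in characteristic $2$, with $G_2(2)'$ regarded as $\mathrm U_3(3)$.}
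By \cite[Theorem 6.18]{CE}, $D$ is a Sylow $2$-subgroup of $N$. Let $U\leq D$ be the Sylow $2$-subgroup of the preimage of the unipotent radical of a proper parabolic subgroup. Then $C_{\Aut(N)}(U)$ is a $2$-group \cite[Theorem 2.6.5]{GLS}, and $C_N(U)=Z(U)\times O_{2'}(Z(N))$. So every element of $N_N(U)$ fixes $e_U$ and is neutral. By the theorems of Borel--Tits and Alperin, $\cF_D(N)\subseteq\cF$. As $N$ is perfect, $D\leq Q$. So $D$ is abelian and $N=\SL_2(2^r)$. Lemma \ref{survive}(ii) with $U=V=D$ gives a Singer cycle, a contradiction.

\medskip\noindent{\it Case 3. $N={}^2G_2(q)$ with $q>3$.}
The non-principal blocks are nilpotent (see \cite{Wa}), so $\beta$ is principal. Here $D=\Z_2^3$ has an automorphism of order $7$ in $\cE$. Lemmas \ref{neutral}(b) and \ref{survive}(ii) again give a contradiction.

\medskip\noindent{\it Case 4. The remaining groups.}
Now $N=K/Z_1$, with $K$ as in Section 4 the universal covering group \cite[Theorem 6.1.4]{GLS}. Lift $\beta$ and $(D,e_D)$ to $\beta_0$ and $(D_0,e_{D_0})$ in $K$. Let $\tilde\beta$ be a block of $H$ covering $\beta_0$. By Lemma \ref{cover} it has a maximal Brauer pair, with defect group $\tilde D$ and fusion system $\tilde\cE$, such that $\tilde D\cap K=D_0$ and its subpairs cover those of $(D_0,e_{D_0})$.

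Let $O_2(Z(K))\leq U_0\leq D_0$, let $U$ be the image of $U_0$ in $N$, and let $y\in\Aut_{\tilde\cE}(U_0)$ be reversible and non-trivial on $U$. We claim:
\begin{quote}
$(*)$ The automorphism of $U$ induced by $y$ lies in $\cF$. If $(U,e_U)$ is self-centralizing, it is induced by a neutral element.
\end{quote}
Let $(T,e^+)$ be a maximal Brauer pair of the block $e_U$ of $C_N(U)$. Then $(UT,e^+)$ is a self-centralizing $\beta$-Brauer pair. The group $H$ acts on $N$. By two Frattini arguments there are $h,x\in H$ stabilizing $(U,e_U)$ and $(T,e^+)$, such that $h$ acts on $U$ as $y$, and $x$ is a $2$-element inverting this automorphism. The image $y_0\in N$ of $[h,x]\in K$ acts on $U$ as $y$, and so does $y_1=y_0^{-1}x(y_0)$.

The class of $x$ in $\Out(N)$ lies in the Sylow $2$-subgroup of the group of outer diagonal automorphisms. This subgroup is centralized by all outer automorphisms of odd order, except in untwisted type $D_4$ \cite[Theorem 2.5.12]{GLS}. In that type $x$ is inner, because $H=K$. So $y_1$ is neutral for $(UT,e^+)$, by Lemma \ref{neutral}(c).

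Lemma \ref{cover}, applied to $C_N(U)\unlhd C_G(U)$, gives a $b_U$-Brauer pair $(T,f^+)$ covering $(T,e^+)$. By Lemma \ref{survive}(i), $y_1$ normalizes $(UT,f^+)$, and hence its subpair $(U,b_U)$. This proves $(*)$.

For a reversible automorphism $y$ of any $\tilde U\leq\tilde D$, apply $(*)$ to $U_0=[\tilde U,y]O_2(Z(K))$. It shows that the image of $[\tilde U,y]$ in $N$ lies in $Q$. So $\tilde\cE$ does not have type I.

Suppose that it has type II, with quaternion subgroup $A$. The image $V$ of $A$ lies in $Q$, so it is a four-group, normal in $D$. An element of $D_0$ acts on $A$ as an inner automorphism exactly when it centralizes $V$. So $U=C_D(V)$ is the image of $U_0=AC_{D_0}(A)$, and it is a defect group of $e_V$. By $(*)$ and Lemma \ref{survive}(ii), $\cF$ has a Singer cycle, a contradiction.

By Proposition \ref{Lie}, $\tilde\beta$ is nilpotent. If $|H:KZ(H)|$ were a power of $2$, then $\beta_0$ and $\beta$ would be nilpotent. So $\bK$ has type $A_n$ with $n\geq2$, or $E_6$.
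\end{proof}

\section{Proof of Theorems \ref{MT} and \ref{GT}}

Basic Morita equivalence is an equivalence relation which preserves defect groups and fusion systems \cite{P99}. The Fong--Reynolds equivalence is basic. We also use the following two results.

\begin{itemize}
\item[(M1)] Suppose $b$ covers a $G$-stable nilpotent block of $M\unlhd G$ with defect group $D$. Then $b$ is basic Morita equivalent to a block of a central extension, by a group of odd order, of an extension of $D$ by $G/M$ \cite{KP}.
\item[(M2)] If $b$ is basic Morita equivalent to a block $b'$ of $G'$, and $(U,b_U)$ corresponds to $(U,b'_U)$, then the blocks $b_U$ of $N_G(U,b_U)$ and $b'_U$ of $N_{G'}(U,b'_U)$ are basic Morita equivalent. This is \cite{PZ} over $k$, and it lifts to $\cO$ by \cite[Theorem 1.13]{KL}.
\end{itemize}

Let $\nu(G)$ be the product of the orders of the non-abelian composition factors of $G$. It does not increase on passing to a subgroup. Puig \cite{P11} showed that a block covered by a nilpotent block is basic Morita equivalent to its Brauer correspondent, and extensions of such blocks are studied in \cite{ZZ2}. We need the following version, which reduces directly to (M1).

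\begin{lem}\label{affine}
Let $M\unlhd G$, and let $\beta$ be a block of $M$ covered by $b$. Suppose that $M$ is normal in a finite group $\tilde M$ with $\tilde M/M$ abelian, and that a nilpotent block of $\tilde M$ covers $\beta$. Suppose that the action of $G$ on $M$ extends to an action on $\tilde M$ in which $M$ acts by conjugation. Then $b$ is basic Morita equivalent to a block of a group $G'$ with $\nu(G')\leq\nu(G/M)$.
\end{lem}

\begin{proof}
A nilpotent block covers only nilpotent blocks of a normal subgroup of $2$-power index. So we may assume that $A=\tilde M/M$ has odd order. The blocks of $\tilde M$ covering $\beta$ are twists of one another by linear characters of $A$, so all are nilpotent. Put
$$\tilde G=(\tilde M\rtimes G)/\{(m^{-1},m)\mid m\in M\}.$$
Then $\tilde M\unlhd\tilde G=\tilde MG$ and $\tilde M\cap G=M$. The group $\tilde G$ acts on $A$ by affine maps, with $\tilde M$ acting by translations and $G$ by automorphisms. The stabilizer of $1$ is $G$.

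Let $\mu$ be the group of $|A|$-th roots of unity in $\cO$. Let $Y=\mu\times\mathrm{Hom}(A,\mu)$ be the group of affine functions $A\to\mu$, and put $\Gamma=Y\rtimes\tilde G$. Evaluation at $1$ is a linear character of $Y$, with block idempotent $\varepsilon$ say. As $Y$ separates the points of $A$, the stabilizer of $\varepsilon$ in $\Gamma$ is $Y\rtimes G$. The map $g\mapsto g\varepsilon$ is an isomorphism $\cO G\cong\cO[Y\rtimes G]\varepsilon$. So, by Fong--Reynolds, $b$ is basic Morita equivalent to a block $\hat b$ of $\Gamma$, which covers $\beta$.

A translation multiplies an affine function by a constant, so $[Y,\tilde M]\leq\mu$. Hence $\mu\times\tilde M\unlhd\Gamma$, and $\hat b$ covers a nilpotent block of this subgroup. Since $\nu(\Gamma/(\mu\times\tilde M))=\nu(G/M)$, Fong--Reynolds and (M1) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GT}(i)]
Among the blocks basic Morita equivalent to $b$, choose a block $b'$ of a group $G'$ with $\big(\nu(G'),\,|G':O_{2'}(Z(G'))|\big)$ lexicographically minimal. Its fusion system is $\cF$. By Fong--Reynolds, every block of a normal subgroup covered by $b'$ is $G'$-stable. By (M1), $Z=O_{2'}(G')$ is central.

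Suppose that $G'$ has a component $N$. Let $M$ be the product of its $t$ conjugates, and let $\beta$ be the block of $M$ covered by $b'$. The blocks of the $t$ components covered by $\beta$ are $G'$-conjugate. If they are nilpotent, so is $\beta$, and we put $\tilde M=M$.

Otherwise Proposition \ref{comp} applies. Take $\bH=\mathrm{GL}_{n+1}$ in type $A_n$, and $\bH=(\bK\times\mathbb G_m)/\mu_3$ in type $E_6$. The standard graph and field automorphisms of $K$ extend to $H$, the graph automorphism inverting the central torus. The group $\Aut(K)$ is the semidirect product of $H/Z(H)$ with the group they generate \cite[Theorem 2.5.1]{GLS}. So $\Aut(K)$ acts on $H$, with inner automorphisms acting by conjugation. Now $G'$ acts on the universal covering group $K^t$ of $M$ through $\Aut(K)\wr\mathrm S_t$, and hence on $H^t$. The kernel $Z_1$ of $K^t\to M$ is $G'$-stable and central in $H^t$. Put $\tilde M=H^t/Z_1$. By Proposition \ref{comp}, a nilpotent block of $\tilde M$ covers $\beta$.

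In both cases Lemma \ref{affine} contradicts the minimality of $\nu(G')$. So $G'$ has no components, and $C_{G'}(O_2(G'))\leq O_2(G')Z$. Thus $b'$ is the block idempotent of a linear character of $Z$, its defect groups are Sylow $2$-subgroups, and $\cF$ is the fusion system of $G'/Z$. By Lemma \ref{model}, $G'/Z\cong L$. So $\cO G'b'\cong\cO_\alpha L$ for some $\alpha$, and $Q\unlhd G'$. As $N_{G'}(Q,b'_Q)=G'$, (M2) and Fong--Reynolds show that $c$ is also basic Morita equivalent to $b'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GT}(ii)]
Let $B=B_1\times\cdots\times B_t\unlhd L$ be as in Lemma \ref{singer}. Identify each $B_i$ with a Borel subgroup of $\SL_2(2^r)$. The group $\Aut(B_i)=\mathrm{A\Gamma L}_1(2^r)$ is the stabilizer of $B_i$ in $\Aut(\SL_2(2^r))$. So the action of $L$ on $B$ extends to $M=\SL_2(2^r)^t$. Put
$$G=(M\rtimes L)/\{(x^{-1},x)\mid x\in B\},$$
and let $b$ be its principal block. Then $P$ is a Sylow $2$-subgroup of $G$. The subgroup $V=P\cap M=Q\cap M$ is abelian and strongly closed, with $N_G(V)=L$. Hence $b$ has fusion system $\cF$, and $N_G(Q)=L$. As $L$ has only one block, the Harris--Kn\"orr correspondence shows that $b$ is the only block covering the principal block of $M$.

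Let $W$ be a simple $kG$-module lying over the natural $2$-dimensional module of the first factor of $M$. It belongs to $b$. If $W$ lifted to $\cO$, then the principal block of $\SL_2(2^r)$ would contain an irreducible character all of whose Brauer constituents have degree $2$. But the degrees in that block are $1$ and $2^r\pm1$, which are odd. On the other hand, every simple $kL$-module lifts, by the Fong--Swan theorem. So $\cO Gb$ and $\cO L$ are not Morita equivalent.
\end{proof}

\begin{cor}\label{Rou}
Let $Q$ be abelian with no direct factor of order $2$. Then $b$ and $c$ are basic Morita equivalent, so Rouquier's conjecture holds for $b$. If $b$ is controlled by $N_G(P)$, it is also basic Morita equivalent to $b_0$.
\end{cor}

\begin{proof}
A Singer cycle would give an elementary abelian direct factor of $Q$, so Theorem \ref{GT}(i) applies. If $b$ is controlled by $N_G(P)$, then $P\unlhd L$, and we apply (M2) with $U=P$.
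\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
The odd part of $|\Aut(Q)|$ is $3$, so $E=\Z_3$ in Lemma \ref{model}, and $H^2(L,k^\times)=0$. The equivalences follow from Theorem \ref{GT}(i) and Corollary \ref{Rou}. It remains to count the characters of $L$. We have $O_2(L)=Q\rtimes C_R(E)=C_P(\Omega_1(Q))=S$ and $C_S(E)\cong S/Q$. By the Glauberman correspondence, $E$ fixes exactly $k(S/Q)$ irreducible characters of $S$. So
$$k(SE)=3k(S/Q)+\tfrac13\big(k(S)-k(S/Q)\big)=\tfrac13\big(k(S)+8k(S/Q)\big).$$
The block $b$ is controlled by $N_G(P)$ exactly when $S=P$. Then $L=SE$ and $L/S\cong\Z_3$, which gives (i).

Otherwise $L/S\cong\mathrm S_3$, so $l(b)=2$. The classes of $L$ outside $SE$ correspond bijectively to the classes of $P$ outside $S$. Let $a$ be their number. Clifford theory for subgroups of index $2$ gives $2k(L)=k(SE)+3a$ and $2k(P)=k(S)+3a$. Subtracting gives (ii).
\end{proof}

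\end{document}
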